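# Golden seeds of optimal size for sparse PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seed-based algorithms for sparse PCA guess $k^*$ coordinates of a $k$-sparse spike and complete the guess in polynomial time, so their running time is exponential in $k^*$. We determine how large the seed must be in the spiked covariance model with $n$ samples, dimension $p$ and signal strength $\beta$. Put $L=k^2/(\beta^2n)$ and $\theta=\beta^2n/p$.

A seed of size $O(1+L\log(2+1/\theta))$ suffices for every spike and all parameters above the information limit. This answers a question of Novikov on the regime $n\ll p$. We then find the leading constant throughout the range between the information limit and the spectral threshold. For $(k/p)^{2/3}\le\theta\le1$ the critical seed size is
$$L\left(\operatorname{arccosh}(1/\theta)-\sqrt{1-\theta^2}\right).$$
Above the critical size a polynomial-time completion succeeds, and below it every low-degree completion of a typical seed fails. For small $\theta$ we also prove a lower bound against polynomials of bounded treewidth and degree up to a constant fraction of $n$.

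## 1 Introduction

Sparse PCA asks for a direction of large variance that involves few variables. In its standard benchmark, the $n$ rows of a matrix $X$ are independent samples from $\mathcal N(0,I_p+\beta vv^T)$, where $v$ is an unknown unit vector with at most $k$ non-zero entries. Exhaustive search recovers $v$ once $n\min\{\beta,\beta^2\}\gtrsim k\log(ep/k)$, and this is optimal up to constants [CMW13]. The known polynomial-time methods, such as Diagonal Thresholding [JL09] and Covariance Thresholding [DM16], can need far more samples. Reductions from planted clique suggest that this gap is inherent [BR13].

Holtzman, Soffer and Vilenchik [HSV19], and independently Ding, Kunisky, Wein and Bandeira [DKWB19], bridged the gap by a limited search. The algorithm of [HSV19] tries every *seed* of $k^*$ coordinates, completes it greedily, and keeps the best candidate. Its analysis assumes $p=O(n)$ and equal non-zero entries. It shows that some seed is *golden*, meaning that its completion succeeds, when $k^*\ge Ck^2\log n/(\beta^2n)$. The search costs $\binom p{k^*}$, so each factor saved in $k^*$ is saved in the exponent.

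Throughout, $\hat\Sigma=X^TX/n$, the support of $v$ is $\mathcal I^*$, and
$$L=\frac{k^2}{\beta^2n},\qquad \theta=\frac{\beta^2n}{p},\qquad \rho=\frac kp,\qquad \ell=\log\frac{ep}{k}.$$
The parameters $k$ and $\beta$ are known. "With high probability" (w.h.p.) refers to $n,p\to\infty$, with no assumption on their ratio.

## 2 Our contribution

We keep the outer search of [HSV19] and replace the completion. A seed is now a unit vector $a$ supported on $k^*$ coordinates. Its *weight* is $\omega(a)=k\langle a,v\rangle^2$ and its *level* is $\omega(a)/L$. We use these terms for all unit vectors. If $v$ is *flat*, that is, its non-zero entries are $\pm1/\sqrt k$, then a correctly signed subset of $\mathcal I^*$ has weight $k^*$.

The basic operation is a centred power step on a batch $Y$ of $m$ rows:
$$\mathrm{Step}(Y,a)=\frac{Y^TYa-ma}{\|Ya\|}+\xi a,\qquad \xi\sim\mathcal N(0,1)\text{ drawn afresh}.$$
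Let $\eta_\tau(y)=\operatorname{sign}(y)(|y|-\tau)_+$, applied entrywise. Let $C_0=2^{14}$, and let $K$ be a constant depending on the accuracy $\varepsilon$.

> **Complete$(X,a)$**
> 1. Set $z_1=\max\{C_0\log(2+1/\theta),\,1/(2L)\}$, $z_j=4^{j-1}z_1$ and $s_j=2^{j-7}z_1$. Let $J\ge1$ be the first index with $z_J\ge K\ell$.
> 2. For $j=1,\dots,J-1$, take a batch $Y$ of $\lfloor 2^{-j-1}n\rfloor$ unused rows. Replace $a$ by the normalization of $\eta_{\sqrt{s_j}/2}(\mathrm{Step}(Y,a))$, unless this vector is zero.
> 3. Take a batch $Y$ of $\lfloor n/2\rfloor$ unused rows. Return the indices of the $k$ largest entries of $|\mathrm{Step}(Y,a)|$.

For the sharp constant, Complete is preceded by an amplification phase, described in Section 7.

> **SeedSearch$(X,k^*)$**
> 1. For each set $\mathcal S$ of $k^*$ coordinates and each $a$ in a net of the unit sphere of $\mathbb R^{\mathcal S}$, complete $a$.
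> 2. Among all resulting sets $\mathcal I$, choose one maximizing $\lambda_{\max}(\hat\Sigma_{\mathcal I})$. Return the top eigenvector $\hat v$ of $\hat\Sigma_{\mathcal I}$.

The net consists of the normalized integer points in a ball of radius $O(\sqrt{k^*}/\varepsilon)$. It has $2^{O(k^*)}$ points, and every unit vector has squared inner product at least $1-\varepsilon/8$ with one of them.

Two conditions make the search succeed.

* **C1.** Some seed is *golden*: w.h.p. its completion produces a set $\mathcal I$ with $\|v_{\mathcal I}\|^2\ge1-\varepsilon$.
* **C2.** The largest eigenvalue separates such sets from those that miss much of $v$.

Condition C2 is routine. Our contribution is the seed size required for C1, with matching lower bounds.

Several ingredients are borrowed.

* Improving an algorithm by guessing a few planted coordinates goes back to [AKS98].
* Thresholded power iterations appear in [YZ13], and with restarts in [KSTZ26].
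* The amplification phase is an orthogonalized form of message passing, as in [MW24]. We analyze it by the conditioning method of [Bol14, BM11].
* The exponential denoiser and the threshold $1/e$ come from work on planted cliques and submatrices [DM15, HWX18].
* Our lower bounds adapt the dual certificate of Sohn and Wein [SW25] to covariance data and seeds.

## 3 The Spiked Covariance Model

We write $X=\sqrt\beta\,uv^T+W$, where $u\in\mathbb R^n$ and $W\in\mathbb R^{n\times p}$ have independent standard Gaussian entries. The distance from the information limit is measured by
$$R=\frac{n\min\{\beta,\beta^2\}}{k\ell}.$$
We will often use
$$k/L=\theta/\rho\ge R\ell,\qquad \beta n/k\ge R\ell. \tag{3.1}$$
The spectral threshold is $\theta=1$, and above it ordinary PCA correlates with $v$. We call the range
$$\theta\le1,\qquad R\to\infty \tag{W}$$
the *weak SNR regime*. In this range $\rho\to0$ and $\log(1/\theta)\le\ell$.

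The best previous trade-off is due to Novikov [Nov23, Theorem 1.1]. It gives time $np^{O(t)}$ when $n\ge Ck$, $k\ge Ct\log^2p$ and
$$t\ge CL\log\Big(2+\frac{tp}{k^2}\Big(1+\frac pn\Big)\Big). \tag{3.2}$$
For $p\ge n^{1+\Omega(1)}$ this is no better in order than the bound $L\log p$ of [DKWB19]. Novikov asks whether the term $p/n$ can be removed. A polynomial-time algorithm of [DKNS20] avoids it in a window of sparsities $k\lesssim\sqrt p$, but offers no trade-off with time.

On the negative side, polynomials of degree $D\le n/\log^2n$ cannot detect the spike when $\theta$ is a small constant or less and $D\lesssim L\log^2(2+Dp/k^2)$ [DKNS20]. Sharp low-degree bounds for estimation are known in Wigner models without seeds [SW25, FJSW26]. For planted cliques of size $\Theta(\sqrt n)$, Kunisky and Mao [KM26] give faster algorithms based on seeds and on counts of bounded-treewidth subgraphs.

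*Question: how large must a seed be, constant included, throughout the weak SNR regime?*

## 4 Results

Fix $\varepsilon\in(0,1/4)$. The letter $C$ denotes a sufficiently large constant depending only on $\varepsilon$. We begin with condition C2.

**Proposition 4.1 (Selection).** If $R\ge C$, then w.h.p. the following holds for every list of $k$-sets. If some listed set has $\|v_{\mathcal I}\|^2\ge1-\varepsilon$, then line 2 of SeedSearch returns $\hat v$ with $\langle\hat v,v\rangle^2\ge1-2\varepsilon$.

**Theorem 4.2 (Golden seed, all parameters).** Let $v$ be any $k$-sparse unit vector and let $R\ge C$. Every fixed unit vector $a$ with
$$\omega(a)\ge\max\{\tfrac12,\ C_0L\log(2+1/\theta)\}$$
is golden for Complete.

For the sharp result we consider two classes of spikes. For arbitrary $k$-sparse unit vectors put $\psi=\sinh$. For the model of [HSV19], in which the non-zero entries all equal $1/\sqrt k$, put $\psi=\exp$. For $\theta\le1$ define
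$$\phi(\theta)=\max_{z\ge0}\{z-\theta\psi(z)\}=\begin{cases}\operatorname{arccosh}(1/\theta)-\sqrt{1-\theta^2},&\psi=\sinh,\\ \log(1/\theta)-1,&\psi=\exp,\end{cases}$$
and
$$\Phi=\begin{cases}\phi(\theta),&\theta\ge\rho^{2/3},\\ 2\big(\sqrt{\log(p/L)}-\sqrt{\log(k/L)}\big)^2,&\theta<\rho^{2/3}.\end{cases}$$
For small $\theta$, the two branches have the form of the Ingster–Donoho–Jin detection boundary [DJ04].

**Theorem 4.3 (Sharp golden seed).** Assume (W). There is a polynomial-time completion, producing a bounded number of sets, for which every fixed $k$-sparse unit vector $a$ with
$$\omega(a)\ge\max\{\tfrac12,\ L(\Phi+\varepsilon(1+|\Phi|))\}$$
is golden.

For the converse we reveal a correct seed. Fix a set $\mathcal S\not\ni1$ of size $k^*\ge1$ and put $x_i=1$ on $\mathcal S$. The other $x_i$ are independent and vanish with probability $1-\rho$. A non-zero $x_i$ is a uniform sign if $\psi=\sinh$, and equals $1$ if $\psi=\exp$. Let $X=\sqrt{\beta/k}\,ux^T+W$.

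Following [SW22], we measure a polynomial $f(X)$, which may depend on $\mathcal S$, by
$$\operatorname{Corr}(f)=\frac{|\mathbb E[fx_1]|}{\sqrt{\mathbb Ef^2\cdot\mathbb Ex_1^2}}.$$

**Theorem 4.4 (Smaller seeds fail).** Assume (W) and $k^*\le L(\Phi-\varepsilon(1+|\Phi|))$. Then $\operatorname{Corr}(f)\to0$ uniformly over polynomials of degree at most $\varepsilon^2L/8$.

The next theorem allows a much higher degree. Given a monomial, join two columns outside $\mathcal S$ if the monomial contains entries of both from a common row. The *width* of a polynomial is the largest treewidth of these graphs over its monomials. Subgraph counts of width $w$ are the ones that dynamic programming handles at a cost of $p^{O(w)}$; see [KM26].

**Theorem 4.5 (Small width fails).** There is $\theta_1=\theta_1(\varepsilon)>0$ such that the following holds. Assume (W), $\theta\le\theta_1$ and
$$k^*+w+1\le(1-\varepsilon)L\log(1/\theta).$$
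Then $\operatorname{Corr}(f)\to0$ uniformly over polynomials of width at most $w$ and degree at most $\varepsilon n/4$.

We conclude with the guarantee for the whole algorithm.

**Theorem 4.6.** SeedSearch runs in time $\binom p{k^*}2^{O(k^*)}\operatorname{poly}(n,p)$. W.h.p. it returns $\hat v$ with $\langle\hat v,v\rangle^2\ge1-2\varepsilon$ in each of the following cases.

(a) $R\ge C$ and $k^*=\lceil2C_0L\log(2+1/\theta)\rceil$.

(b) (W) holds and $k^*=\max\{1,\lceil L(\Phi+\varepsilon(1+|\Phi|))\rceil\}$.

If moreover $v$ is flat and $n\min\{\beta,\beta^2\}\ge Ck\log p$, then one Step on $\lceil\varepsilon n\rceil$ further samples recovers $\mathcal I^*$ exactly w.h.p.

Part (a) removes the term $p/n$ from (3.2). It also replaces the two side conditions of [Nov23] by the necessary condition $R\ge C$. For fixed $\theta<1$ and $p\ge n^{1+\Omega(1)}$, it saves a factor of order $\log p$ in the exponent. For example, take $p=n^{3/2}$, $k=100\sqrt p$ and $\beta=0.01\sqrt{p/n}$. The earlier trade-offs give quasi-polynomial time, and ours is polynomial.

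Part (b) is new also when $p\asymp n$. Take $n=p$ and $\beta=1/2$, as in the experiments of [HSV19], and let $\sqrt n\ll k\ll n$. Their seed size $Ck^2\log n/n$ becomes about $1.55k^2/n$ for equal entries and $4.38k^2/n$ for arbitrary spikes. The gain over (3.2) is unbounded near the spectral threshold, since $\phi(1-\delta)\sim\frac{2\sqrt2}3\delta^{3/2}$ for $\psi=\sinh$. For equal entries and any fixed $\theta\in(1/e,1]$, a single coordinate suffices.

For flat spikes, every correctly signed $k^*$-subset of $\mathcal I^*$ is golden. The enumeration can then be replaced by $(2ep/k)^{k^*}\log p$ random signed sets.

## 5 Proof of Proposition 4.1

We use two standard facts.

* A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $x$ with probability at most $e^{-x^2/2}$.
* An $n\times k$ standard Gaussian matrix $G$ satisfies $\|G^TG-nI\|\le2\sqrt n(\sqrt k+x)+(\sqrt k+x)^2$ with probability at least $1-2e^{-x^2/2}$ [DS01, Theorem II.13].

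Take $x=2\sqrt{k\ell}$ and a union bound over the $\binom pk\le e^{k\ell}$ sets. For $g\sim\mathcal N(0,I_p)$, w.h.p.
$$\max_{|\mathcal I|=k}\|g_{\mathcal I}\|\le3\sqrt{k\ell}. \tag{5.1}$$
Apply this to $g=W^Tu/\|u\|$, and apply the second fact to each $W_{\mathcal I}$. With $\beta'=\beta\|u\|^2/n=(1+o(1))\beta$, we get w.h.p., for all $\mathcal I$,
$$\|\hat\Sigma_{\mathcal I}-I-\beta'v_{\mathcal I}v_{\mathcal I}^T\|\le\frac{6\sqrt\beta\|u\|\sqrt{k\ell}+6\sqrt{nk\ell}+9k\ell}{n}=O\Big(\frac\beta{\sqrt R}\Big)\le\frac{\varepsilon\beta'}2.$$
So the selected eigenvalue is at least $1+\beta'(1-3\varepsilon/2)$ and at most $1+\beta'(\langle\hat v,v\rangle^2+\varepsilon/2)$. ∎

## 6 Proof of Theorem 4.2

The first lemma shows that a Step returns the spike plus white noise, whatever the ratio $p/n$. The second shows that thresholding then raises the level.

**Lemma 6.1.** Let $Y$ have $m$ rows. Let $a$ be a fixed unit vector with $\alpha=\langle a,v\rangle>0$, and put $\nu=m\beta\alpha^2/(1+\beta\alpha^2)$. Then
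$$\mathrm{Step}(Y,a)=\gamma v+ra+g,$$
where $g\sim\mathcal N(0,I_p)$ is independent of the scalars $(\gamma,r)$. For $0<x\le\sqrt\nu/2$, with probability $1-O(e^{-\Omega(x^2)})$,
$$|\gamma-\sqrt{\beta\nu}|\le2x\sqrt\beta,\qquad|r|\le4x.$$

If $a$ has level at least $z$, then $\beta\alpha^2\ge zk/(\beta n)$. Hence
$$\beta\nu\ge\frac mn\cdot\frac{zk}{1+zk/(\beta n)}\ge\frac{mk}{2n}\min\Big\{z,\frac{\beta n}k\Big\}. \tag{6.1}$$

**Lemma 6.2.** Let $y=\gamma v+ra+g$ with $\gamma\ge\sqrt{sk}$ and $|r|\le\sqrt{sk}/8$. With probability at least $1-2e^{-sk/128}$, the normalization of $\eta_{\sqrt s/2}(y)$ has positive inner product with $v$ and level at least
$$\tfrac1{81}\min\{k/L,\ \theta se^{s/8}\}.$$

We now prove the theorem. Replacing $v$ by $-v$ if necessary, assume $\langle a,v\rangle>0$. The definition of $z_1$ gives
$$z_1\ge L^{-1/2}=\beta\sqrt n/k,\qquad z_1k\ge\max\{k,\ell\}\to\infty. \tag{6.2}$$
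We show by induction that the vector entering round $j$ has level at least $z_j$. This holds for $j=1$.

Let $j<J$ and take $C\ge324K$. Then $z_j<K\ell\le\beta n/k$, so (6.2) gives $4^{j-1}\le\sqrt n$. Thus for large $n$ the batch has at least $2^{-j-2}n$ rows. By (6.1) and (6.2),
$$\beta\nu\ge4s_jk,\qquad\nu\ge2^{j-5}\sqrt n.$$
Lemma 6.1 with $x=\min\{\sqrt\nu/4,\sqrt{s_jk}/32\}$ supplies the hypotheses of Lemma 6.2 with $s=s_j$.

The new level is at least $z_{j+1}=4z_j$, for two reasons. First, $k/L\ge C\ell\ge324z_j$. Second,
$$\theta e^{s_j/8}\ge\theta(2+1/\theta)^{2^{j+4}}\ge2^{2^{j+4}-1}\ge81\cdot2^{j+7}=81z_{j+1}/s_j.$$
Round $j$ fails with probability $O(\exp(-\Omega(2^j\min\{\sqrt n,z_1k\})))$. These probabilities sum to $o(1)$.

In line 3, (6.1) gives $\beta\nu\ge Kk\ell/6$ and $\nu\ge\sqrt n/6$. Lemma 6.1 with $x=\min\{\sqrt\nu,\sqrt{k\ell}\}/4$ gives, w.h.p., $\gamma\ge\sqrt{Kk\ell/24}$ and $|r|\le\sqrt{k\ell}$.

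Let $y$ be the output of this Step. The returned set satisfies $\|y_{\mathcal I}\|\ge\|y_{\mathcal I^*}\|$. By (5.1), $\gamma\|v_{\mathcal I}\|\ge\gamma-8\sqrt{k\ell}$. Hence $\|v_{\mathcal I}\|^2\ge1-\varepsilon$ for $K$ large. ∎

### 6.1 Proof of Lemma 6.1

Write $Y=\sqrt\beta uv^T+W$, $h=Wa$ and $b=Ya/\|Ya\|$. The vector $b$ depends only on $(u,h)$, which is independent of $W(I-aa^T)$. The representation therefore holds with
$$\gamma=\sqrt\beta\langle u,b\rangle,\qquad r=\langle h,b\rangle-\frac m{\|Ya\|},\qquad g=(I-aa^T)W^Tb+\xi a.$$
Put $\sigma^2=1+\beta\alpha^2$. The vectors $w=Ya/\sigma$ and $w'=(u-\sqrt\beta\alpha h)/\sigma$ are independent standard Gaussians, and
$$\sigma u=\sqrt\beta\alpha w+w',\qquad\sigma h=w-\sqrt\beta\alpha w'.$$
With $\zeta=\langle w',b\rangle\sim\mathcal N(0,1)$, this gives
$$\sigma\gamma=\beta\alpha\|w\|+\sqrt\beta\zeta,\qquad\sigma r=\|w\|-\frac m{\|w\|}-\sqrt\beta\alpha\zeta.$$
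Both bounds follow on the event that $|\|w\|-\sqrt m|\le x$ and $|\zeta|\le x$, since $x\le\sqrt m/2$ and $\sigma\ge\max\{1,\sqrt\beta\alpha\}$. ∎

### 6.2 Proof of Lemma 6.2

Let $\tau=\sqrt s/2$. We have
$$\mathbb E\eta_\tau(g_1)^2=\frac2{\sqrt{2\pi}}\int_0^\infty t^2e^{-(\tau+t)^2/2}\,dt\le e^{-\tau^2/2}. \tag{6.3}$$
By concentration, with the stated probability,
$$\langle g,v\rangle\ge-\sqrt{sk}/8,\qquad\|\eta_\tau(g)\|\le\sqrt p\,e^{-s/16}+\sqrt{sk}/8.$$
Since $\|v\|_1\le\sqrt k$ and $\eta_\tau$ is $1$-Lipschitz,
$$\langle\eta_\tau(y),v\rangle\ge\langle y,v\rangle-\tau\sqrt k\ge\gamma/4,\qquad\|\eta_\tau(y)\|\le\tfrac54\gamma+\sqrt p\,e^{-s/16}.$$
The ratio is at least $\frac19\min\{1,\sqrt{\rho s}\,e^{s/16}\}$. Square it and multiply by $k/L=\theta/\rho$. ∎

## 7 Proof of Theorem 4.3

We spend almost all the rows on raising the level until Theorem 4.2 applies to the remaining ones. Put $c=\varepsilon/40$. Both lemmas below assume (W) and a fixed $k$-sparse seed $a$ of weight at least $1/2$.

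**Lemma 7.1.** Fix $\varepsilon',Z>0$. There is a polynomial-time procedure that outputs a bounded list of unit vectors. If $a$ has level at least $\phi(\theta)+\varepsilon'$, then w.h.p. some listed vector has level at least $Z$.

**Lemma 7.2.** Fix $C_1>0$. There is $\theta_0>0$ such that the following holds. Suppose that $\theta\le\theta_0$, that $L\ge1/(2C_1\log(1/\theta))$, and that $a$ has level at least $(1+\varepsilon)\Phi$. Then one soft-thresholded Step on $\lceil(1-c)n\rceil$ rows gives, w.h.p., a unit vector of level at least $C_1\log(1/\theta)$.

Use the first $m=\lceil(1-c)n\rceil$ rows for amplification. At least $cn/2$ rows remain. By Theorem 4.2, Complete succeeds on them from any vector of weight at least $\max\{1/2,ZL\}$, where
$$Z=\frac{2C_0}c\log\Big(2+\frac2{c\theta}\Big).$$
If $ZL\le1/2$, the seed itself qualifies. Otherwise it suffices to reach level $Z$.

Choose $C_1$ so that $Z\le C_1\log(1/\theta)$ for all $\theta\le1/2$. Let $\theta_0\le1/2$ be given by Lemma 7.2. That lemma settles the case $\theta\le\theta_0$.

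If $\theta>\theta_0$, then $Z$ is bounded and eventually $\Phi=\phi(\theta)$. Restricting to $m$ rows multiplies both $\theta$ and the level by $m/n\ge1-c$. Since $|\theta\phi'(\theta)|\le1$, the seed still has level at least $\phi(\theta m/n)+\varepsilon/2$ with respect to those rows. Apply Lemma 7.1 and run Complete from every listed vector. ∎

### 7.1 Proof of Lemma 7.1

**Denoisers.** In this proof put $z_1=\varepsilon'$ if $\psi=\sinh$, and $z_1=0$ if $\psi=\exp$. Let $z_j=z_1+(j-1)\varepsilon'/2$, and let $J$ be the first index with $z_J\ge2Z$.

For a standard Gaussian $\zeta$,
$$\mathbb E\psi(\sqrt s(\sqrt s+\zeta))=e^{s/2}\psi(s),\qquad\mathbb E\psi(\sqrt s\zeta)^2=e^s\psi(s).$$
Let $s_j=(1-\delta)z_j$. Let $f_j(y)$ equal $\psi(\sqrt{s_j}\,y)$ on $[-T,T]$, continued by its tangent lines. For a small constant $\delta\le1/2$ and a large constant $T$, the number $M_j=\mathbb Ef_j(\sqrt{s_j}+\zeta)$ is positive and
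$$M_j^2/\mathbb Ef_j(\zeta)^2\ge\psi(z_j)-\varepsilon'/4\qquad(j<J). \tag{7.1}$$
Each $f_j$ is non-decreasing and Lipschitz.

Flat spikes are the worst case, in the sense that
$$\mathbb E\langle f_j(\sqrt{s_jk}\,v+g),v\rangle\ge\sqrt k\,M_j,\qquad g\sim\mathcal N(0,I_p). \tag{7.2}$$
For $\psi=\exp$ this is an equality. For $\psi=\sinh$, the function $f_j''$ is odd and non-negative on $[0,\infty)$. Hence $F(t)=\mathbb Ef_j(t+\zeta)$ is odd and convex on $[0,\infty)$, and $F(t)/t$ is non-decreasing there. Jensen's inequality and $\|v\|_1\le\sqrt k$ give
$$\sum_i|v_i|F(\sqrt{s_jk}|v_i|)\ge\|v\|_1F\big(\sqrt{s_jk}/\|v\|_1\big)\ge\sqrt kF(\sqrt{s_j}).$$

**The procedure.** Let $\mathcal N_j$ be a finite set of unit vectors in $\mathbb R^j$ such that every unit vector has inner product at least $\sqrt{1-\delta/2}$ with one of them. A *branch* is a choice of $c^{(j)}\in\mathcal N_j$ for each $j<J$. The number of branches is bounded.

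In each branch we build orthonormal sequences $a_1=a,a_2,\dots$ and $b_1,b_2,\dots$. Let $\mathcal A_j$ and $\mathcal B_j$ be the spans of their first $j$ terms, and let $P$ denote orthogonal projection. For $j<J$ set
$$b_j\propto P^\perp_{\mathcal B_{j-1}}Xa_j,\qquad y_j=P^\perp_{\mathcal A_j}X^Tb_j,\qquad x_j=f_j\Big(\sum_{i\le j}c^{(j)}_iy_i\Big).$$
Choose $a_{j+1}$ so that $x_j\in\mathcal A_{j+1}$. Output $\sum_ic_ia_i$ for all $c\in\mathcal N_J$.

Put $\Lambda_j=(k/L)\|P_{\mathcal A_j}v\|^2$. It suffices to find a branch in which some $\Lambda_j\ge2Z$. We may assume $\Lambda_1<2Z$. Then $L\ge1/(4Z)$, so $k\to\infty$ by (3.1).

**Conditioning.** Fix a branch and condition on $u$. Reveal $Wa_1,W^Tb_1,Wa_2,\dots$ in turn. Each query is determined by the earlier answers. At every stage, the block of $W$ orthogonal to all earlier left and right queries remains standard Gaussian.

Fill in the missing directions with auxiliary Gaussians. We obtain standard Gaussian vectors $h_j\in\mathbb R^n$ and $g_j\in\mathbb R^p$, independent of each other and of $u$, such that
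$$P^\perp_{\mathcal B_{j-1}}Wa_j=P^\perp_{\mathcal B_{j-1}}h_j,\qquad P^\perp_{\mathcal A_j}W^Tb_j=P^\perp_{\mathcal A_j}g_j.$$
Moreover $g_j$ is independent of $\mathcal A_j$.

Suppose $\Lambda_j<2Z$. Let $\boldsymbol\alpha=(\langle a_i,v\rangle)_{i\le j}$ and $\boldsymbol\gamma=(\sqrt\beta\langle u,b_i\rangle)_{i\le j}$. The space $\mathcal B_j$ is the column span of
$$N=\sqrt\beta u\boldsymbol\alpha^T+[h_1\cdots h_j].$$
By (3.1), $\beta\|\boldsymbol\alpha\|^2\le2Z/R\to0$. Since $\omega(a)\ge1/2$, also $\beta n\|\boldsymbol\alpha\|^2\ge R/2\to\infty$. Therefore
$$N^TN=n(I+o_P(1)),\qquad\|N^Tu\|=(1+o_P(1))\sqrt\beta\,n\|\boldsymbol\alpha\|.$$
It follows that
$$\|\boldsymbol\gamma\|^2=\beta\|P_{\mathcal B_j}u\|^2=(1+o_P(1))k\Lambda_j. \tag{7.3}$$
We also have $\|\boldsymbol\alpha\|^2\le2ZL/k\to0$. So for $i\le j$,
$$y_i=P^\perp_{\mathcal A_i}(\gamma_iv+g_i)=\gamma_iv+g_i+o_P(\sqrt k), \tag{7.4}$$
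where the error is measured in Euclidean norm. These estimates, and those below, hold simultaneously in all branches.

**Growth.** We have $\Lambda_1\ge z_1$. Suppose that the first $j-1$ choices give $z_j\le\Lambda_j<2Z$. By (7.3) and (7.4), some choice of $c^{(j)}$ gives
$$\sum_ic^{(j)}_iy_i=\gamma v+g+o_P(\sqrt k),\qquad\sqrt{s_jk}\le\gamma=O(\sqrt k).$$
Here $g=\sum_ic^{(j)}_ig_i$ is standard Gaussian in each fixed branch.

The quantity $\langle f_j(\gamma v+g),v\rangle$ is non-decreasing in $\gamma$. Thus (7.2) and Gaussian concentration give
$$\langle x_j,v\rangle\ge\sqrt k(M_j-o_P(1)).$$
Next, $\|x_j-f_j(g)\|=O_P(\sqrt k)$, the seed is $k$-sparse, and $k=o(p)$. Hence
$$\|x_j\|^2=p(\mathbb Ef_j(\zeta)^2+o_P(1)),\qquad|\langle x_j,a\rangle|=O_P(\sqrt k)=o_P(\|x_j\|).$$
So $\mathcal A_{j+1}$ contains the asymptotically orthogonal unit vectors $a$ and $x_j/\|x_j\|$, and their levels add. By (7.1) and the definition of $\phi$,
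$$\Lambda_{j+1}\ge\phi(\theta)+\varepsilon'+\theta\psi(z_j)-\varepsilon'/4-o_P(1)\ge z_j+\varepsilon'/2$$
w.h.p. Induction on $j$ finishes the proof. ∎

### 7.2 Proof of Lemma 7.2

Let $\bar F$ be the standard Gaussian upper tail. Put
$$\lambda=\log(1/\theta),\quad A=\log(k/L),\quad d=\min\{\sqrt\lambda,\sqrt{2A}\},\quad\tau_0=\sqrt{2\lambda+2d^2},\quad\Phi_0=(\tau_0-d)^2.$$
Then $\log(1/\rho)=\lambda+A$, $\ 2d\le\tau_0\le2\sqrt\lambda$, and $\lambda\le\Phi_0\le2\lambda$.

The condition $\theta<\rho^{2/3}$ is equivalent to $\lambda>2A$, and in that case $\Phi=\Phi_0$. Otherwise $\Phi\ge\lambda-1=\Phi_0-1$. So for $\theta_0$ small, the seed has level at least $z=(1+\varepsilon/2)\Phi_0$.

We threshold at $\tau=\tau_0+c\sqrt\lambda$, and we put $q=\bar F(d-c\sqrt\lambda)$. We first claim that
$$q\ge\tfrac12e^{-d^2/2},\qquad e^Aq/\ell\to\infty,\qquad kq\to\infty. \tag{7.5}$$
If $d\le c\sqrt\lambda$, then $q\ge1/2$, while $e^A\ge R\ell$. Otherwise $(d-c\sqrt\lambda)^2\le d^2-c^2\lambda$. The bound $\bar F(t)\ge e^{-t^2/2}/(\sqrt{2\pi}(1+t))$ then gives $q\ge e^{-d^2/2+c^2\lambda/4}$ for large $\lambda$. Since $d^2/2\le\min\{A,\lambda/2\}$, this yields
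$$e^Aq\ge e^{c^2(A+\lambda)/8}=\rho^{-c^2/8}.$$
The first two claims follow. The third follows from $kq=Le^Aq$ and $L\ge1/(2C_1\ell)$.

Apply Lemma 6.1, assuming as before that $\langle a,v\rangle>0$. We have $\nu\to\infty$, because $\beta n\langle a,v\rangle^2\ge R/2$. Also $zk/(\beta n)\to0$. By the first inequality in (6.1), w.h.p.
$$\gamma^2\ge(1-2c)zk\ge\lambda k.$$
Moreover $r=O_P(1)$. Condition on $(\gamma,r)$. By Cauchy–Schwarz, shifting a standard Gaussian vector by $ra$ turns a probability $P$ into at most $e^{r^2/2}\sqrt P$. So it suffices to treat $y=\gamma v+g$.

Put $\Delta=\eta_\tau(y)-\eta_\tau(g)$ and $Q=\langle\Delta,\gamma v\rangle$. Since $\eta_\tau$ is non-decreasing and $1$-Lipschitz, each term of $Q$ is at least $\Delta_i^2$. Thus $\|\Delta\|^2\le Q$.

Call $i$ *heavy* if $v_i^2\ge(1-c)/k$. The heavy coordinates carry at least $c$ of the squared norm of $v$. With $c=\varepsilon/40$, each of them satisfies
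$$(1-c)\gamma|v_i|\ge(1+2c)\sqrt{\Phi_0}\ge\tau-(d-c\sqrt\lambda).$$
Hence $|\Delta_i|\ge c\gamma|v_i|$ whenever $\operatorname{sign}(v_i)g_i\ge d-c\sqrt\lambda$, an event of probability $q$. If $\gamma|v_i|\ge4\tau$, the same bound always holds.

It follows that $Q\ge c\gamma^2\sum_{i\text{ heavy}}v_i^2B_i$. Here $B_i=1$ if $\gamma|v_i|\ge4\tau$, and the other $B_i$ are independent Bernoulli$(q)$ variables. The sum has mean at least $cq$ and variance at most $16\tau^2q/\gamma^2=O(q/k)$. By (7.5) and Chebyshev's inequality, w.h.p.
$$Q\ge c^2q\gamma^2/2\to\infty.$$

By (6.3), $\langle\eta_\tau(g),v\rangle=O_P(e^{-\tau^2/4})$. This is $O_P(q)$, since $\tau\ge2d$. Also $\|\eta_\tau(g)\|\le\sqrt p\,e^{-\tau^2/4}+O_P(1)$. So w.h.p.
$$\frac{\langle\eta_\tau(y),v\rangle}{\|\eta_\tau(y)\|}\ge\frac{Q}{2\gamma\,(2\sqrt Q+\sqrt p\,e^{-\tau^2/4})}.$$
Up to a factor depending only on $c$, the new level is therefore at least
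$$\min\{e^Aq,\ \theta q^2e^{\tau^2/2}\}\ge\min\{e^Aq,\ \tfrac14e^{c^2\lambda/2}\}.$$
By (7.5), the new level exceeds $C_1\lambda$ once $\theta_0$ is small and $p$ is large. ∎

## 8 Proof of Theorem 4.4

We bound the correlation by a sum over graphs, and then bound that sum by a sum over trees. We need a slightly more general setting.

Let $x\in\{0,\pm1\}^p$ have independent coordinates. On a set $H\not\ni1$ they are fixed signs. Outside $H$ they satisfy $\pi_i=\Pr[x_i=0]>0$. Let $X=\sqrt b\,ux^T+W$.

Let $G$ be a multigraph on $[p]$, with loops allowed, $|G|$ edges and multiplicities $G_{ij}$. Put
$$s(G)=\prod_{i\le j}G_{ij}!\prod_i2^{G_{ii}},\qquad\partial_G=\prod_{i\le j}\Big(\sum_{r=1}^n\partial_{ri}\partial_{rj}\Big)^{G_{ij}},$$
where $\partial_{ri}=\partial/\partial X_{ri}$. Let $V(G)$ consist of the vertex $1$ and the non-isolated vertices outside $H$.

Call $G$ *admissible* if $|G|\le D$, no edge has both ends in $H$, and the subgraph induced on $V(G)$ is connected. For non-negative weights $\mu$ and $\kappa_i(j)$, define
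$$\Xi=\sum_{G\text{ admissible}}\frac{\mu^{|G|}}{s(G)}\prod_{i\in V(G)}\kappa_i\big(\deg_G(i)+\mathbf 1_{i=1}\big).$$

**Lemma 8.1.** Let $\kappa_i(j)=(\mathbb Ex_i^j)^2/\pi_i$ and $\mu\ge b^2(n+2D)$. Every polynomial $f$ of degree at most $2D+1$ satisfies
$$(\mathbb E[fx_1])^2\le\mathbb Ef^2\cdot\Xi.$$
The sum $\Xi$ may be restricted to the graphs with $\partial_Gf\not\equiv0$.

**Lemma 8.2.** Let $\psi\in\{\exp,\sinh\}$. Suppose that $\kappa_i(j)\le\kappa$ for all $i$ and all $j\ge1$. If $\psi=\sinh$, suppose also that $\kappa_i(j)=0$ for odd $j$. If $z\ge0$ satisfies
$$z\ge\mu|H|+\sqrt{2D\mu}+p\kappa\mu\psi(z),$$
then $\Xi\le\kappa\psi(z)$.

We now prove the theorem. Take $D=\lfloor\varepsilon^2L/16\rfloor$ and $\mu=(1+2D/n)/L$. By (3.1), $L/n\le(R\ell)^{-2}$, so $\mu L=1+o(1/\ell)$. In particular $\sqrt{2D\mu}\le\varepsilon/2$ eventually.

**Case 1: $\theta\ge\rho^{2/3}$.** Take $H=\mathcal S$, $b=\beta/k$ and $\kappa=\rho^2/(1-\rho)$. Then $p\kappa\mu=(1+o(1))\theta$. Let $z$ attain the maximum defining $\phi(\theta)$. Then $\theta\psi(z)\le1$, and eventually
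$$\mu k^*+\sqrt{2D\mu}+p\kappa\mu\psi(z)\le\phi(\theta)+\theta\psi(z)-\varepsilon/2+o(1)\le z.$$
The two lemmas give $\operatorname{Corr}(f)^2\le\kappa\psi(z)/\rho=O(\rho/\theta)\to0$.

**Case 2: $\theta<\rho^{2/3}$.** A few coordinates that correlate unusually well with the seed would now dominate $\Xi$. We reveal them as well. Use the notation of Section 7.2, so that $d=\sqrt{2A}\to\infty$ and $\Phi=(\tau_0-d)^2$.

Condition on the seed columns $X_{\mathcal S}$, and let $e$ be their normalized sum. Given $X_{\mathcal S}$, the vector $u$ is Gaussian with mean parallel to $e$ and covariance $I/\sigma^2$, where $\sigma^2=1+\beta k^*/k$. Rotate the rows so that $e$ becomes the first basis vector. Outside $\mathcal S$, the first row is then
$$y=tx+g,\qquad t=\sqrt{\beta/k}\,\langle u,e\rangle.$$
The other rows form a spiked matrix $X'$ with $b=\beta/(k\sigma^2)$. It has the same $x$, and its other randomness is independent of $(t,g,x)$. For fixed $X_{\mathcal S}$ and $y$, the function $f$ is a polynomial in $X'$ of no larger degree.

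Let $H=\{i\notin\mathcal S:x_ig_i>d\}$. Define the event
$$\mathcal E=\{0\le t\le(1-\varepsilon/3)\sqrt\Phi,\ \ |H|\le L,\ \ 1\notin H\}.$$
The computation in Lemma 6.1, with $\alpha^2=k^*/k$, shows that w.h.p. $0\le t\le(1+o(1))\sqrt{k^*/L}$. Also $\mathbb E|H|\le k\bar F(d)\le L/d$, and $\Pr[1\in H\mid x_1\ne0]=\bar F(d)$. Thus $\Pr[\mathcal E^c\mid x_1\neq0]\to0$. By Cauchy–Schwarz, $\mathcal E^c$ contributes $o(1)$ to the correlation.

Condition on $(X_{\mathcal S},t,H,x_H)$, with $\mathcal E$ holding. The pairs $(x_i,y_i)$ outside $\mathcal S\cup H$ are independent. Let $\varsigma$ have the law of a non-zero $x_i$, and put
$$\Gamma(y)=\mathbb E_\varsigma\big[e^{\varsigma ty-t^2/2}\,\mathbf 1_{\varsigma y\le t+d}\big].$$
Relative to $\mathcal N(0,1)$, the density of $y_i$ is $(1-\rho+\rho\Gamma)/(1-\rho\bar F(d))$. Given $y_i$, the coordinate $x_i$ is non-zero with probability $\rho\Gamma/(1-\rho+\rho\Gamma)$. With $\zeta\sim\mathcal N(0,1)$, it follows that
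$$\mathbb E\,\frac{\Pr[x_i\ne0\mid y_i]^2}{\Pr[x_i=0\mid y_i]}\le2\rho^2\,\mathbb E\Gamma(\zeta)^2\le2\rho^2e^{t^2}\bar F(t-d)\le2\rho^2e^{\chi(t)},$$
where $\chi(t)=t^2-(t-d)_+^2/2$. The function $\chi$ is convex and increasing on $[0,\infty)$, with $\chi(0)=0$ and $\chi(\sqrt\Phi)=\lambda$. So the expectation is at most $\kappa=2\rho^2\theta^{-1+\varepsilon/3}$.

Apply Lemma 8.1 to $X'$ conditionally on $y$, and then average over $y$ using Cauchy–Schwarz. The $y_i$ are independent, so the average of $\Xi$ is at most its value with all vertex weights equal to $\kappa$.

We have $\mu|H|\le2$ and $p\kappa\mu\le4\theta^{\varepsilon/3}\to0$. Lemma 8.2 therefore applies with $\psi=\exp$ and $z=4$. The event $\mathcal E$ contributes at most $\sqrt{e^4\kappa/\rho}=O(\sqrt{\rho/\theta})\to0$ to the correlation. ∎

### 8.1 Proof of Lemma 8.1

Given $x$, each row of $X$ is $\mathcal N(0,I+bxx^T)$. Hence
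$$\mathbb E[f(X)\mid x]=\mathbb E\Big[\Big(e^{\frac b2\sum_r(\sum_ix_i\partial_{ri})^2}f\Big)(W)\Big]=\sum_G\frac{b^{|G|}}{s(G)}\,x^{\deg G}\,\mathbb E(\partial_Gf)(W).$$
The sum is over all multigraphs, and only those with $|G|\le D$ contribute.

For each $G$, let $V$ be the component of $1$ after deleting $H$. The edges meeting $V$ form an admissible graph. The remaining edges form an arbitrary multigraph on $[p]\setminus V$, and summing over them gives the model with $x_V=0$. Put $M(G)=\mathbb E[x_1x^{\deg G}]$. By independence of the coordinates,
$$\mathbb E[fx_1]=\sum_{G\text{ admissible}}\frac{b^{|G|}M(G)}{s(G)}\,\mathbb E\big[(\partial_Gf)(X)\mid x_{V(G)}=0\big].$$
Discard any graphs with $\partial_Gf\equiv0$. Summing over the rest, define $N_\alpha\ge0$ by
$$\sum_G\partial_G/s(G)=\sum_\alpha N_\alpha\partial^\alpha,\qquad\alpha\in\mathbb N^{n\times p}.$$
The column sums of $\alpha$ are the degrees of $G$. So $\alpha$ determines $V_\alpha=V(G)$ and $M_\alpha=M(G)$. Put $\pi_\alpha=\prod_{i\in V_\alpha}\pi_i$.

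Let $\mathrm{He}_\alpha$ be the monic Hermite polynomials. Gaussian integration by parts in $W$ gives $\mathbb E[fx_1]=\mathbb E[fU]$, where
$$U=\sum_\alpha b^{|\alpha|/2}M_\alpha N_\alpha\,\mathrm{He}_\alpha(W)\,\frac{\mathbf 1\{x_{V_\alpha}=0\}}{\pi_\alpha}.$$
Since $W$ is independent of $x$, orthogonality gives
$$\mathbb EU^2=\sum_\alpha b^{|\alpha|}M_\alpha^2\,\alpha!\,N_\alpha^2/\pi_\alpha.$$

Let $2e_r$ be the row sums of $\alpha$. The number $N_\alpha$ is at most the coefficient of $\partial^\alpha$ in $\exp(\frac12\sum_r(\sum_i\partial_{ri})^2)$. Therefore
$$\alpha!\,N_\alpha\le\prod_r(2e_r-1)!!=\mathbb E\prod_ru_r^{2e_r}.$$
Use this for one factor $N_\alpha$, and expand the other as a sum over $G$. Substituting $u_r$ for each $\partial_{ri}$ turns $\partial_G$ into $\|u\|^{2|G|}$. Moreover
$$\mathbb E\|u\|^{2|G|}=n(n+2)\cdots(n+2|G|-2)\le(n+2D)^{|G|}.$$
Thus $\mathbb EU^2\le\Xi$, and Cauchy–Schwarz completes the proof. ∎

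### 8.2 Proof of Lemma 8.2

Split an admissible $G$ into a spanning tree of $V=V(G)$, the other edges $G'$ within $V$, and the edges $G''$ leading to $H$. Then $s(G)\ge s(G')s(G'')$.

Mark the degree of each $i\in V$ by a variable $t_i$, and put $t=\sum_{i\in V}t_i$. The graphs $G''$ have generating function $e^{\mu|H|t}$. The graphs $G'$ with at most $D$ edges have generating function
$$\sum_{j\le D}\frac{\mu^jt^{2j}}{2^jj!}.$$
This is coefficientwise at most $e^{\sqrt{2D\mu}\,t}$, because $(2j-1)!!\le(2D)^j$.

So $\Xi$ is at most a sum over trees rooted at $1$. Each tree edge has weight $\mu$. Each vertex also receives any number $h$ of extra half-edges, with weight $s^h/h!$, where $s=\mu|H|+\sqrt{2D\mu}$. A vertex with $j$ children carries the factor $\kappa_i(1+h+j)$. This includes the root.

Let $T_m$ be the total weight of the trees of height less than $m$, maximized over the root, with $T_0=0$. Allowing repeated labels only increases the sum, so
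$$T_{m+1}\le\kappa\sum_{h,j}\frac{s^h}{h!}\frac{(p\mu T_m)^j}{j!}=\kappa\psi(s+p\mu T_m).$$
When $\psi=\sinh$, this sum runs only over odd $h+j$. By induction, $T_m\le\kappa\psi(z)$ for all $m$. ∎

## 9 Proof of Theorem 4.5

Apply Lemma 8.1 with $H=\mathcal S$, $D=\lfloor\varepsilon n/8\rfloor$ and $\mu=(1+\varepsilon/4)/L$. All vertex weights are at most $\kappa=2\rho^2$. If $\partial_Gf\not\equiv0$, then the subgraph induced on $V(G)$ has treewidth at most $w$.

Let $S_m$ be the sum of $\mu^{|G|}/s(G)$ over connected multigraphs on $[m]$ of treewidth at most $w$. The next lemma is a weighted count of such graphs; compare [BNS18].

**Lemma 9.1.** For each $\delta\in(0,1)$ there is $C_\delta$ such that
$$S_m\le m!\,C_\delta^m\mu^{m-1}e^{(1+2\delta)\mu(w+1)m}.$$

Take $\delta=\varepsilon/8$. The edges to $\mathcal S$ contribute a factor of at most $e^{\mu k^*m}$. By hypothesis,
$$(1+2\delta)\mu(k^*+w+1)\le(1-\varepsilon/2)\log(1/\theta).$$
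Since $p\kappa\mu\le4\theta$, the restricted sum satisfies
$$\Xi\le\sum_{m\ge1}\binom p{m-1}\kappa^me^{\mu k^*m}S_m\le\frac\kappa{4\theta}\sum_{m\ge1}m\,(4C_\delta\theta^{\varepsilon/2})^m.$$
For $\theta_1$ small this is $O(\kappa/\theta)$. Hence $\operatorname{Corr}(f)^2=O(\rho/\theta)\to0$. ∎

### 9.1 Proof of Lemma 9.1

Put $B=\min\{w+1,m\}$. In a rooted tree decomposition, the *home* of a vertex is the highest node whose bag contains it. Each graph counted by $S_m$ has a binary decomposition with bags of size at most $B$ in which every node is home to at most one vertex.

Repeatedly detach a minimal rooted subtree that is home to at least $\lceil\delta B\rceil$ vertices. Merge each resulting piece, including any remainder, into one node. A merged bag consists of the top bag of its piece and at most $2\delta B$ further vertices. We obtain a decomposition with $N\le\min\{m+1,2m/(\delta B)\}$ bags, each of size at most $(1+2\delta)B$.

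We count such decompositions in three steps.

* There are $e^{O(m)}$ choices for the rooted tree and for the numbers $m_1,\dots,m_N$ of vertices at home in each node.
* There are $m!/\prod_im_i!\le m!\,e^{BN}/B^m$ assignments of vertices to homes, because $B^j/j!\le e^B$.
* The rest of each bag is a subset of its parent's bag, which gives at most $2^{3BN}$ choices.

Since $BN\le2m/\delta$, there are at most $m!\,(C'_\delta/B)^m$ decompositions.

Every edge lies in the home bag of one of its ends. So a decomposition permits at most $P=(1+2\delta)Bm$ pairs, loops included. A connected graph has at least $m-1$ edges. The graphs permitted by one decomposition therefore have total weight at most
$$\sum_{j\ge m-1}\frac{(P\mu)^j}{j!}\le\frac{(P\mu)^{m-1}}{(m-1)!}e^{P\mu}\le(3B\mu)^{m-1}e^me^{P\mu}.$$
Multiplying the two bounds proves the lemma. ∎

## 10 Proof of Theorem 4.6

In both cases $k^*\le k$, by (3.1). The $k^*$ largest entries of $v$ carry squared norm at least $k^*/k$. So the net contains a seed of weight at least $(1-\varepsilon/8)k^*\ge1/2$. This seed is golden by Theorem 4.2 in case (a), and by Theorem 4.3 with $\varepsilon/2$ in case (b). Proposition 4.1 now gives the claim about $\hat v$. Each completion takes polynomial time, which gives the running time.

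For exact recovery, apply Lemma 6.1 to $\hat v$ and the fresh samples. Since $\langle\hat v,v\rangle^2\ge1/2$, we have $\nu\to\infty$ and $\beta\nu\ge\varepsilon n\min\{\beta,\beta^2\}/3$. Thus w.h.p.
$$\gamma/\sqrt k\ge\sqrt{\varepsilon C\log p/12},\qquad\|r\hat v+g\|_\infty\le3\sqrt{\log p}.$$
For $C$ large, the $k$ largest entries of the Step in absolute value are exactly those in $\mathcal I^*$. ∎

## 11 Discussion

Theorems 4.3 and 4.4 locate the critical seed size at $L\Phi$, up to an error $o(L(1+|\Phi|))$, throughout the weak SNR regime. The lower bound concerns low-degree completions of a seed fixed in advance. It does not exclude an exceptional seed chosen after seeing the data, and it is informative only for large $L$. Theorem 4.5 is informative for bounded $L$ too. When $\rho^{2/3}\le\theta\to0$, it shows that spending the budget on treewidth instead of seeds does not improve the leading constant.

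We have not determined the optimal running time over all algorithms. Up to polynomial factors, ours is $\exp(O(L\log(2/\theta)\log(p/k)))$ for $\theta\le1$. The degree bound of [DKNS20] leaves room for time $\exp(O(L\log^2(2/\theta)))$. The two exponents have the same order when $\theta\le\rho^{\Omega(1)}$, but they differ by a factor of $\log(p/k)$ when $\theta$ is constant. For small constant $\theta$, Theorem 4.5 shows that polynomials of width $o(L)$ cannot close this gap, even at degree proportional to $n$. Whether some other method can close it remains open.
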